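\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\bfE}{{\mathbf E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sQ}{{\mathscr Q}}
\newcommand{\fm}{{\mathfrak m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stable polymers near the critical point]{Polymer models based on stable processes: all states and sharp rates near the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polymer model obtained by attaching a delta potential with parameter $\gamma$ to the isotropic $\alpha$-stable process on $\bR^d$, in the whole range $d/2<\alpha<2$. For every $\gamma$ we construct a Markov process $X^{(\gamma)}$ that starts from every point, identify its Dirichlet form, and show that it is the limit in total variation of the Gibbs measures as the length $T$ tends to infinity. For $\alpha\le d$ the error is $O(1/T)$ uniformly in $\gamma$. The main result is a two-sided estimate of the total variation distance between $X^{(\gamma)}$ and the critical process $X^{(0)}$, valid for all $\gamma$, all time horizons and all starting points. It turns the weak convergence theorem of L.~Li and X.~Li into a quantitative one with the optimal rate, and removes its restrictions on $\alpha$, on the sign of $\gamma$ and on the initial distribution.
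\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SEC1}

A continuum homopolymer is a random path whose law is tilted by a potential. For three-dimensional Brownian motion and a delta potential at the origin, the model was solved by Cranston, Koralov, Molchanov and Vainberg \cite{CKMV}. Cranston, Molchanov and Squartini \cite{CMS} replaced Brownian motion by the isotropic $\alpha$-stable process $W^\alpha$. The formal expression $\Delta^{\alpha/2}+\beta_\gamma\delta_0$ can be realized as a non-trivial self-adjoint operator $\cA_\gamma$ when $\alpha>d/2$. For $\alpha<2$ this leaves three cases:
\begin{itemize}
\item[(T)] $d/2<\alpha<d$, where $W^\alpha$ is transient;
\item[(C)] $\alpha=d=1$, where $W^\alpha$ is the Cauchy process;
\item[(R)] $d=1<\alpha$, where $W^\alpha$ is recurrent and hits points.
\end{itemize}
The heat kernel of $\cA_\gamma$ determines a Gibbs measure $\bfP^x_{\gamma,T}$ for polymers of length $T$ issued from $x$. In a globular state $\gamma>0$, the operator has an eigenvalue $\lambda_\gamma>0$, and it is shown in \cite{CMS} that $\bfP^x_{\gamma,T}$ converges as $T\to\infty$ to the law $\bfP^x_\gamma$ of a Markov process $X^{(\gamma)}$.

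Li and Li \cite{LL} studied the case (T). They found the Dirichlet form of $X^{(\gamma)}$ for $\gamma>0$ and used its analogue at $\gamma=0$ to define a process $X^{(0)}$ \cite[Theorems 2.1 and 2.2]{LL}. By Mosco convergence they proved that $X^{(\gamma_n)}$ converges weakly to $X^{(0)}$ when $\gamma_n\downarrow0$, provided that the initial law has a density whose ratio to the ground state of $\cA_{\gamma_1}$ is square integrable \cite[Theorem 6.1]{LL}. This gives no rate and excludes deterministic starting points. They also gave evidence, but no proof, that $X^{(0)}$ is the limit of the critical Gibbs measures. The states $\gamma<0$ and the cases (C) and (R) were left for future work.

Several neighbouring models are better understood. For three-dimensional Brownian motion, Fitzsimmons and Li \cite{FL} identified the Dirichlet form, and Nakashima \cite{N} and Mian \cite{M} recently described the paths. For planar Brownian motion, Chen \cite{C} obtained a Feynman--Kac formula with a local time, and Clark and Mian \cite{CM} expressed the density between two couplings through the local time at the origin. We use an analogue of their formulas. In case (R) the weight is the exponential of an ordinary local time, and the existence of the limit for $\gamma<0$ is a penalisation theorem of Yano, Yano and Yor \cite{YYY}. Takeda \cite{T} and Wada \cite{W} studied penalisations of stable processes by Kato class measures, a class which does not contain $\delta_0$ when $\alpha\le d$.

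Our first result, Theorem~\ref{THM21}, extends the Dirichlet form description to every state in all three cases, and constructs $X^{(\gamma)}$ from every starting point. The second, Theorem~\ref{THM22}, shows that $X^{(\gamma)}$ is always the thermodynamic limit. Write $\|\cdot\|_t$ for the total variation distance on the time interval $[0,t]$. For $\alpha\le d$ we obtain
\[
\sup_\gamma\|\bfP^x_{\gamma,T}-\bfP^x_\gamma\|_t\le\frac{t+C|x|^\alpha}{T},
\]
and in case (T) the order $t/T$ is attained at the critical point. In particular $X^{(0)}$ is the limit of the critical Gibbs measures.

The main result is Theorem~\ref{THM61}. For $\alpha\ne d$ it states that, with $r=|x|\vee t^{1/\alpha}$ and $\lambda_\gamma=0$ for $\gamma\le0$,
\[
\|\bfP^x_\gamma-\bfP^x_0\|_t\approx1\wedge\Big[\lambda_\gamma t+\big(1\wedge|\gamma|r^{|d-\alpha|}\big)\Big(\frac{t^{1/\alpha}}{r}\Big)^{\alpha\wedge1}\Big]
\]
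for all $\gamma\in\bR$, $t>0$ and $x\in\bR^d$. For fixed $x$ and $t$ the distance is asymptotically a constant multiple of $|\gamma|$, and we identify the constant. The rate that holds uniformly in $x$ depends on the dimension: it is $|\gamma|$ for $d\le2$, but $|\gamma|^{1/(3-\alpha)}$ for $d=3$. In the Cauchy case there is a similar two-sided estimate, with a logarithmic rate. As a consequence, the weak convergence of \cite{LL} holds in all three cases and for every initial distribution.

The paper is arranged as follows. In \S\ref{SEC2} we describe the states and formulate the first two theorems. The processes are constructed in \S\ref{SEC3} and compared with each other in \S\ref{SEC4}. The thermodynamic limit is treated in \S\ref{SEC5}, and the main theorem is stated and proved in \S\ref{SEC6}. Estimates for the stable process are collected in the appendix.

\subsection*{Notations}
Let $X$ be the coordinate process on $\Omega=D([0,\infty),\bR^d)$, let $\cB_t$ be the universal completion of $\sigma(X_s:s\le t)$, and put $\sigma_0:=\inf\{t>0:X_t=0\}$. For probability measures $P,Q$ set $\|P-Q\|_t:=\sup_{A\in\cB_t}|P(A)-Q(A)|$. If $M$ is the density on $\cB_t$ of the absolutely continuous part of $Q$ with respect to $P$, then $\|P-Q\|_t=E_P(1-M)^+$.

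The process $W^\alpha$ has exponent $|\xi|^\alpha$, laws $\bfP^x$, transition density $p_t$, semigroup $P_t$, resolvent density $u_z$, resolvent $U_z$ and L\'evy density $\nu(x)=c_{\alpha,d}|x|^{-d-\alpha}$. We write $(f,g):=\int fg\,dx$, $B(r):=\{|x|<r\}$ and $\gamma^\pm:=(\pm\gamma)\vee0$. Radial functions are also regarded as functions of $|x|$. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided bounds up to constants. These constants depend only on $d$ and $\alpha$, unless we say that other data are fixed.

\section{Probabilistic counterparts of all states}\label{SEC2}

Throughout, $d/2<\alpha<2$. Thus $d\le3$ and $u_z\in L^2(\bR^d)$ for $z>0$. When $\alpha\ne d$, put $\kappa:=|d-\alpha|$, $\rho:=\kappa/\alpha\in(0,1)$ and
\[
\begin{aligned}
&\text{(T)}&&\Phi(z):=\int_0^\infty(1-e^{-zs})p_s(0)\,ds,&&S:=\frac1{u_0},&&w_z:=\frac{u_z}{u_0};\\
&\text{(R)}&&\Phi(z):=\frac1{u_z(0)},&&S:=\int_0^\infty(p_s(0)-p_s)\,ds,&&w_z:=\frac{u_z}{u_z(0)}.
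\end{aligned}
\]
By scaling, $\Phi(z)=c_\Phi z^\rho$ and $S(x)=c_S|x|^\kappa$ with positive constants. Set $\lambda_\gamma:=(\gamma^+/c_\Phi)^{1/\rho}$ for $\gamma\in\bR$. In case (C) we label the globular states by their eigenvalue, so that $\lambda_\gamma:=\gamma$ for $\gamma\ge0$. The \emph{states} are listed in the following table.
\[
\begin{array}{ll|l|l}
&&\Theta_\gamma(z)&\psi_\gamma\\ \hline
\text{(T)}&\gamma\in\bR&\Phi(z)-\gamma&u_{\lambda_\gamma}+\gamma^-\\
\text{(C)}&\gamma>0&\pi^{-1}\log(z/\gamma)&u_{\lambda_\gamma}\\
\text{(R)}&\gamma>0&1/\gamma-u_z(0)&u_{\lambda_\gamma}\\
\text{(R)}&\gamma<0&1/\gamma-u_z(0)&1/|\gamma|+S\\
\text{(C), (R)}&\gamma=0&\infty&1
\end{array}
\]
We call the states in the first three rows \emph{attractive}, those in the fourth row \emph{repulsive}, and those in the last row \emph{free}. The states in the first two rows are called \emph{singular}. They are the ones with $\psi_\gamma(0)=\infty$.

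The operator $\cA_\gamma$ is the self-adjoint operator on $L^2(\bR^d)$ whose resolvent is given by Krein's formula (see \cite{AK,CMS}): its kernel is
\begin{equation}\label{EQ2KR}
u^{(\gamma)}_z(x,y)=u_z(x-y)+\frac{u_z(x)u_z(y)}{\Theta_\gamma(z)},\qquad z>\lambda_\gamma.
\end{equation}
In case (T) the parameter $\gamma$ is that of \cite{LL}. In case (R), $\cA_\gamma$ is the form sum $\Delta^{\alpha/2}+\gamma\delta_0$.

Put $\fm_\gamma(dx):=\psi_\gamma(x)^2dx$, and let $\sA_\gamma f:=\psi_\gamma^{-1}(\cA_\gamma-\lambda_\gamma)(\psi_\gamma f)$. This is a self-adjoint operator on $L^2(\fm_\gamma)$. For $\mu>0$ and $z=\mu+\lambda_\gamma$, its resolvent is
\begin{equation}\label{EQ2R}
R^{(\gamma)}_\mu f(x)=\frac{U_z(\psi_\gamma f)(x)}{\psi_\gamma(x)}+\frac{u_z(x)}{\psi_\gamma(x)}\,\frac{(u_z,\psi_\gamma f)}{\Theta_\gamma(z)}.
\end{equation}
At $x=0$ in a singular state, the first term is read as $0$ and $u_z/\psi_\gamma$ as $1$. Finally, define
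\[
\begin{aligned}
\sE^{(\gamma)}(f,f)&:=\frac12\iint(f(x)-f(y))^2\,\nu(x-y)\psi_\gamma(x)\psi_\gamma(y)\,dx\,dy,\\
\sF^{(\gamma)}&:=\{f\in L^2(\fm_\gamma):\sE^{(\gamma)}(f,f)<\infty\}.
\end{aligned}
\]

\begin{theorem}\label{THM21}
In every state, $(\sE^{(\gamma)},\sF^{(\gamma)})$ is a regular Dirichlet form on $L^2(\fm_\gamma)$ with core $C_c^\infty(\bR^d)$ and generator $\sA_\gamma$. It is associated with a conservative Hunt process $X^{(\gamma)}=(X,(\bfP^x_\gamma)_{x\in\bR^d})$ whose resolvent is given by \eqref{EQ2R} at every $x\in\bR^d$. The process is irreducible. It is recurrent for $\gamma\ge0$ and transient for $\gamma<0$.
\end{theorem}

Let $p_\gamma(t,x,y)$ be the heat kernel of $\cA_\gamma$, and put $Z_{\gamma,T}(x):=\int p_\gamma(T,x,y)\,dy$. Under the Gibbs measure $\bfP^x_{\gamma,T}$, for $0=t_0<\dots<t_n=T$ and $x_0=x$, the vector $(X_{t_1},\dots,X_{t_n})$ has density $Z_{\gamma,T}(x)^{-1}\prod_ip_\gamma(t_i-t_{i-1},x_{i-1},x_i)$. It will follow from \eqref{EQ3Q} that
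\begin{equation}\label{EQ2G}
\bfP^x_{\gamma,T}=\frac{\psi_\gamma(X_T)^{-1}}{G_T(x)}\,\bfP^x_\gamma\ \text{ on }\cB_T,\qquad G_T(x):=\bfE^x_\gamma\big[\psi_\gamma(X_T)^{-1}\big].
\end{equation}
We take \eqref{EQ2G} as the definition when $x=0$ in a singular state.

\begin{theorem}\label{THM22}
\begin{itemize}
\item[(1)] There is $C=C(d,\alpha)$ such that, in every state that is not repulsive and for all $x\in\bR^d$ and $0<t<T$,
\[
\bfP^x_{\gamma,T}\ge\Big(1-\frac{t+C|x|^\alpha}T\Big)\bfP^x_\gamma\quad\text{on }\cB_t.
\]
In particular $\|\bfP^x_{\gamma,T}-\bfP^x_\gamma\|_t\le(t+C|x|^\alpha)/T$.
\item[(2)] In case \textup{(T)}, $\|\bfP^0_{0,T}-\bfP^0_0\|_t\approx t/T$ for $0<t<T$.
\item[(3)] In a repulsive state, for fixed $\gamma$, $x$ and $t>0$, we have $\|\bfP^x_{\gamma,T}-\bfP^x_\gamma\|_t\approx T^{-1/\alpha}$ as $T\to\infty$.
\end{itemize}
\end{theorem}

These theorems are proved in \S\ref{SEC3} and \S\ref{SEC5}. In a free state $X^{(0)}=W^\alpha$, and there is nothing to prove.

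\section{Construction of the processes}\label{SEC3}

In this section we fix a state that is not free, and constants may depend on it. We drop $\gamma$ from the notation and write $z=\mu+\lambda$.

\subsection{Resolvent}
The semigroup property gives
\begin{equation}\label{EQ3TH}
(z'-z)(u_z,u_{z'})=\int_0^\infty(e^{-zs}-e^{-z's})p_s(0)\,ds=\Theta(z')-\Theta(z).
\end{equation}
In an attractive state we have $\lambda\gamma^-=0$ and
\begin{equation}\label{EQ3AT}
\psi=u_\lambda+\gamma^-,\qquad\Theta(z)=\gamma^-+\int_0^\infty(e^{-\lambda s}-e^{-zs})p_s(0)\,ds.
\end{equation}
Hence $\mu U_z\psi=\psi-u_z$ and $\mu(u_z,\psi)=\Theta(z)$. In a repulsive state, the identity $P_tS=S+\int_0^tp_s\,ds$ gives $\mu U_z\psi=\psi+u_z$. Evaluating at $0$, we get $\mu(u_z,\psi)=-\Theta(z)$. In both situations,
\begin{equation}\label{EQ3CO}
\mu(u_z,\psi)=|\Theta(z)|,\qquad\mu R_\mu1=1\ \text{ on }\bR^d.
\end{equation}

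The kernel \eqref{EQ2KR} is positive. In a repulsive state this follows from $|\Theta(z)|>u_z(0)$ and from $u_z(x)u_z(y)/u_z(0)\le u_z(x-y)$, which is the strong Markov property of $W^\alpha$ at $\sigma_0$.

As $z\to\infty$, $|\Theta(z)|$ stays away from $0$, and it tends to $\infty$ in a singular state. In a singular state $0\le\psi-u_z\le\Theta(z)$ by \eqref{EQ3AT}, so $u_z/\psi\to1$ at the origin. Therefore $1/\psi$ and $u_z/\psi$ are continuous on $\bR^d$ in every state.

\subsection{Proof of Theorem~\ref{THM21}}

\subsubsection{Step 1}
We show that $C_c^\infty(\bR^d)$ is dense in $\sF$. The form is Markovian, it is closed by Fatou's lemma, and $C_c^\infty(\bR^d)\subset\sF$ by \eqref{EQAW2}.

Let $f\in\sF$. Take $\tau\in C_c^\infty(\bR^d)$ with $0\le\tau\le1$ and $\tau=1$ on $B(1)$, and put $\tau_n:=\tau(\cdot/n)$. Then
\begin{multline*}
\sE(f-f\tau_n,f-f\tau_n)\\
\le\iint(1-\tau_n(y))^2(f(x)-f(y))^2\nu(x-y)\psi(x)\psi(y)\,dx\,dy+\int f^2\,\Gamma_n\,d\fm,
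\end{multline*}
where $\Gamma_n(x):=\psi(x)^{-1}\int(\tau_n(x)-\tau_n(y))^2\nu(x-y)\psi(y)\,dy$. By \eqref{EQAW2}, the $\Gamma_n$ are uniformly bounded and tend to $0$ pointwise. So $f\tau_n\to f$ in $\sF$, and we may assume that $f$ has compact support.

We now mollify along the diagonal, as in \cite{DV,LL}. Let $\varphi_\delta$, $\delta\le1$, be standard mollifiers supported in $B(\delta)$. On $H:=L^2(\psi(x)\psi(y)\,dx\,dy)$ set
\[
T_\delta F(x,y):=\int F(x-v,y-v)\varphi_\delta(v)\,dv.
\]
By the Cauchy--Schwarz inequality and \eqref{EQAW1},
\[
\int\psi(x+v)\psi(y+v)\varphi_\delta(v)\,dv\lesssim\psi(x)\psi(y).
\]
Jensen's inequality now shows that the $T_\delta$ are uniformly bounded on $H$. As $\delta\downarrow0$, $T_\delta F\to F$ for $F\in C_c(\bR^{2d})$, and hence for all $F\in H$. The choice $F=(f(x)-f(y))\nu(x-y)^{1/2}$ gives $\sE(f-f*\varphi_\delta,f-f*\varphi_\delta)\to0$. In the same way $f*\varphi_\delta\to f$ in $L^2(\fm)$.

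\subsubsection{Step 2}
Let $\sQ$ be the closed form of $\sA$, set equal to $\infty$ outside its domain. By \cite[Lemma 1.3.4]{FOT} and \eqref{EQ3CO}, for $f\in L^2(\fm)$,
\[
\sQ(f,f)=\lim_{\mu\to\infty}\frac{\mu^2}2\iint(f(x)-f(y))^2u^{(\gamma)}_z(x,y)\psi(x)\psi(y)\,dx\,dy.
\]
By Lemma~\ref{LMA1}(1), $\mu^2u_z^{(\gamma)}(x,y)\to\nu(x-y)$ a.e. Thus $\sE\le\sQ$ by Fatou's lemma.

Let $f\in C_c^\infty(\bR^d)$. The contribution of $u_z(x-y)$ converges to $\sE(f,f)$ by dominated convergence. Put $\chi(x):=1\wedge|x|^2$, so that $(f(x)-f(y))^2\lesssim\chi(x)+\chi(y)$. By \eqref{EQ3CO}, the contribution of the rank-one term is bounded by a constant times
\[
\frac{\mu^2(u_z,\psi)(u_z,\chi\psi)}{|\Theta(z)|}=\mu(u_z,\chi\psi)\le\sup_{B(\varepsilon)}\chi\psi+\frac C\mu\int_{|y|\ge\varepsilon}\psi\nu\,dy.
\]
Since $\chi\psi\to0$ at the origin, this tends to $0$. Hence $\sQ=\sE$ on $C_c^\infty(\bR^d)$. As $\sQ$ is closed and $\sE\le\sQ$, Step 1 gives $\sQ=\sE$.

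\subsubsection{Step 3}
Let $E:=\bR^d\cup\{\infty\}$ be the one-point compactification, and let $f\in C_c(\bR^d)$. The function $U_z(\psi f)$ is a convolution of two $L^2$ functions, so it is bounded and continuous. Hence $R_\mu f$ is continuous on $\bR^d$. By Lemmas~\ref{LMA1}(1) and~\ref{LMA2}, it has at infinity the limit
\[
R_\mu f(\infty)=\frac{\lambda^2}{z^2}\Big(\int\psi f\,dy+\frac{(u_z,\psi f)}{\Theta(z)}\Big).
\]
Together with \eqref{EQ3CO} and positivity, this shows that $\mu R_\mu$ is a Markov operator on $C(E)$. The resolvent equation holds a.e., and therefore everywhere.

We claim that $\mu R_\mu f\to f$ pointwise on $E$ as $\mu\to\infty$. At $\infty$ this is clear from the last display. Suppose $\psi(x)<\infty$. Then $\mu U_z(\psi f)(x)\to\psi(x)f(x)$, and $\mu$ times the second term of \eqref{EQ2R} is bounded by $\|f\|_\infty u_z(x)/\psi(x)$, which tends to $0$. At the origin in a singular state, $\mu R_\mu(0,dy)=\mu u_z(y)\psi(y)\,dy/\Theta(z)$ is a probability measure, and its mass outside $B(\varepsilon)$ is $O(1/\mu)$. This proves the claim.

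The range of $R_\mu$ is thus weakly dense, hence dense, in $C(E)$. The Hille--Yosida theorem provides a Feller semigroup $Q_t=Q_t^{(\gamma)}$ on $E$, and with it a Hunt process.

It remains to see that, when started in $\bR^d$, the process has its paths in $\Omega$. For a.e.\ starting point this holds because the process then has the same law as the Hunt process of the conservative regular form $(\sE,\sF)$; see \cite[Theorem 7.2.1]{FOT}. For any $x\in\bR^d$, the measure $R_\mu(x,\cdot)$ is carried by $\bR^d$ and is absolutely continuous. So there are $t_n\downarrow0$ such that $X_{t_n}$ is almost surely one of these good starting points. The Markov property and right continuity at $0$ finish the argument.

\subsubsection{Step 4}
Irreducibility follows from the positivity of \eqref{EQ2KR}. If $\gamma\ge0$, then $\Theta(z)\downarrow0$ as $z\downarrow\lambda$. The Green kernel is therefore infinite and the process is recurrent. If $\gamma<0$, then \eqref{EQ2KR} is bounded, uniformly in $z>0$, by $u_0(x-y)+u_0(x)u_0(y)/|\gamma|$ in case (T). In case (R), substituting $u_z=u_z(0)-S_z$ with $0\le S_z\le S$ gives the bound $1/|\gamma|+S(x)+S(y)$. In both cases the process is transient. \qed

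\subsection{Transition density}
In an attractive state, the Fourier transform turns \eqref{EQ3AT} into
\[
\frac{z\Theta(z)}{z-\lambda}=\gamma^-+\frac1{(2\pi)^d}\int\frac z{z+|\xi|^\alpha}\,\frac{d\xi}{\lambda+|\xi|^\alpha}.
\]
This is a non-zero complete Bernstein function of $z$, so its reciprocal is a Stieltjes function \cite[Theorem 7.3]{SSV}. The reciprocal is therefore the Laplace transform of a measure $\mathfrak n=n_0\delta_0+n(s)\,ds$ with $n_0\ge0$ and $n$ completely monotone. Put
\[
g(t):=\int_{[0,t]}e^{-\lambda s}\,\mathfrak n(ds),\qquad V(t):=e^{\lambda t}g(t),
\]
with $g(t)=0$ for $t<0$. On $[0,\infty)$ the function $g$ is non-decreasing and concave, and it is positive on $(0,\infty)$. Hence
\begin{equation}\label{EQ3CV}
0\le g(T)-g(T-s)\le g(T)\,(1\wedge s/T),\qquad s,T>0.
\end{equation}

In a repulsive state put $b:=|\gamma|/c_\Phi$. Let $V:=\gamma g$, where $g(t)=0$ for $t<0$ and, for $t\ge0$,
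\begin{equation}\label{EQ3ML}
g(t):=E_\rho(-bt^\rho)=\frac{\sin\rho\pi}\pi\int_0^\infty\frac{e^{-vt}\,bv^{\rho-1}\,dv}{v^{2\rho}+2bv^\rho\cos\rho\pi+b^2}.
\end{equation}
This Mittag-Leffler function has Laplace transform $z^{\rho-1}/(z^\rho+b)$; see \cite{GKMR}.

In both situations $V$ has Laplace transform $1/(z\Theta(z))$, so the signed measure $k:=dV$ on $[0,\infty)$ has Laplace transform $1/\Theta(z)$. Inverting \eqref{EQ2KR}, with $*$ denoting convolution in time, we get
\begin{equation}\label{EQ3Z}
\begin{aligned}
p_\gamma(t,x,y)&=p_t(x-y)+\big(p_\cdot(x)*k*p_\cdot(y)\big)(t),\\
Z_T(x)&=1+\int_0^Tp_s(x)V(T-s)\,ds.
\end{aligned}
\end{equation}
Moreover
\begin{equation}\label{EQ3Q}
Q_t(x,dy)=\begin{cases}e^{-\lambda t}\psi(x)^{-1}p_\gamma(t,x,y)\psi(y)\,dy,&\psi(x)<\infty,\\
e^{-\lambda t}(k*p_\cdot(y))(t)\,\psi(y)\,dy,&\psi(x)=\infty.\end{cases}
\end{equation}
Indeed, when tested against $f\in C_c(\bR^d)$, both sides are continuous in $t>0$ and have Laplace transform \eqref{EQ2R}. This proves \eqref{EQ2G}. It also shows that $G_T(x)=e^{-\lambda T}Z_T(x)/\psi(x)$ if $\psi(x)<\infty$, and that $G_T(0)=g(T)$ in a singular state.

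In the critical state of case (T) we have $g(t)=t^\rho/(c_\Phi\Gamma(1+\rho))$. By \eqref{EQ3Q}, $X^{(0)}$ then has the same scaling property as $W^\alpha$.

\section{Alternative characterization via local time}\label{SEC4}

The following lemma is an everywhere version, for all singular states, of parts of \cite[Theorem 5.1 and Corollary 5.3]{LL}.

\begin{lemma}\label{LM41}
In a singular state, $\bfE^x_\gamma e^{-\mu\sigma_0}=u_{\mu+\lambda}(x)/\psi(x)$ for all $x\in\bR^d$ and $\mu>0$. For $x\ne0$ and $A\in\cB_t$,
\begin{equation}\label{EQ4H}
\bfP^x_\gamma(A,\ \sigma_0>t)=e^{-\lambda t}\,\bfE^x\big[\psi(X_t)/\psi(x);A\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell_\mu:=u_{\mu+\lambda}/(\psi\,\Theta(\mu+\lambda))$. From \eqref{EQ2R} and \eqref{EQ3TH},
\begin{equation}\label{EQ4L}
\ell_\mu-\ell_{\mu'}=(\mu'-\mu)R_\mu\ell_{\mu'}.
\end{equation}
As $\mu'\to\infty$, $\ell_{\mu'}\to0$ uniformly. By Lemmas~\ref{LMA1}(1) and~\ref{LMA2}, also $\mu'\ell_{\mu'}\to0$ uniformly outside $B(\varepsilon)$. Apply the strong Markov property to the right side of \eqref{EQ4L} at $\tau_\varepsilon:=\inf\{t\ge0:|X_t|\le\varepsilon\}$, and let $\mu'\to\infty$. This gives
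\[
\ell_\mu(x)=\bfE^x_\gamma\big[e^{-\mu\tau_\varepsilon}\ell_\mu(X_{\tau_\varepsilon})\big].
\]
For $x\ne0$, quasi-left continuity gives $\tau_\varepsilon\uparrow\sigma_0$ as $\varepsilon\downarrow0$. Since $\ell_\mu$ is continuous, the first claim follows for $x\ne0$. The function $F(x):=\bfE_\gamma^xe^{-\mu\sigma_0}$ is $\mu$-excessive and $R_{\mu'}(0,\cdot)$ is absolutely continuous. Hence $F(0)=\lim_{\mu'\to\infty}\mu'R_{\mu+\mu'}F(0)=1$.

For $x\ne0$ it follows that $\sigma_0$ has the possibly defective density $e^{-\lambda s}p_s(x)/\psi(x)$. So $\bfP^x_\gamma(\sigma_0>t)=e^{-\lambda t}P_t\psi(x)/\psi(x)$. Since $k\ge0$, \eqref{EQ3Z} and \eqref{EQ3Q} show that $\bfP^x_\gamma$ dominates, on $\cB_t$, the measure on the right of \eqref{EQ4H}. That measure is carried by $\{\sigma_0>t\}$, because points are polar for $W^\alpha$ when $\alpha\le d$. Its total mass is $\bfP^x_\gamma(\sigma_0>t)$, and \eqref{EQ4H} follows.
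\end{proof}

\begin{remark}
For $\gamma<0$ in case (T), the lemma gives $\bfP^x_\gamma(\sigma_0<\infty)=u_0(x)/(u_0(x)+|\gamma|)>0$. So the unscaled thermodynamic limit in a diffusive state is not $W^\alpha$.
\end{remark}

For the rest of this section let $\alpha\ne d$. The origin is regular for itself with respect to $X^{(0)}$, and $\bfE^x_0e^{-z\sigma_0}=w_z(x)$. This is Lemma~\ref{LM41} in case (T), and it is classical in case (R). Let $L$ be the local time of $X^{(0)}$ at the origin \cite[\S V.3]{BG}, normalized so that
\begin{equation}\label{EQ4LT}
\bfE^x_0\int_0^\infty e^{-zt}\,dL_t=\frac{w_z(x)}{\Phi(z)}
\end{equation}
holds for $z=1$. Then \eqref{EQ4LT} holds for all $z>0$, because both sides satisfy \eqref{EQ4L} with $R=R^{(0)}$. Thus the inverse of $L$ under $\bfP^0_0$ is a subordinator with Laplace exponent $\Phi$, and $\bfE^x_0L_t\le\bfE^0_0L_t\approx t^\rho$. Define
\[
h_\gamma:=w_{\lambda_\gamma}\quad(\gamma>0),\qquad h_\gamma:=1+|\gamma|S\quad(\gamma\le0).
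\]
This is the constant multiple of $\psi_\gamma/\psi_0$ that equals $1$ at the origin.

\begin{proposition}\label{PR43}
Let $\alpha\ne d$. For all $\gamma\in\bR$, $x\in\bR^d$ and $t>0$,
\[
\bfP^x_\gamma=M_t\,\bfP^x_0\ \text{ on }\cB_t,\qquad M_t:=e^{\gamma L_t-\lambda_\gamma t}\,\frac{h_\gamma(X_t)}{h_\gamma(x)}.
\]
Moreover,
\begin{equation}\label{EQ4TA}
\bfE^x_0S(X_t)=S(x)+\bfE^x_0L_t.
\end{equation}
\end{proposition}

\begin{proof}
Let $z>\lambda_\gamma$, so that $\Phi(z)>\gamma$. A time change by the inverse of $L$ gives
\[
\bfE^x_0\int_0^\infty e^{-zs+\gamma L_s}\,dL_s=\frac{w_z(x)}{\Phi(z)-\gamma}.
\]
Let $f\in C_c(\bR^d)$. Since $e^{\gamma L_t}=1+\gamma\int_0^te^{\gamma L_s}dL_s$, the Markov property yields
\[
\bfE^x_0\int_0^\infty e^{-zt+\gamma L_t}(h_\gamma f)(X_t)\,dt=R^{(0)}_z(h_\gamma f)(x)+\frac{\gamma w_z(x)}{\Phi(z)-\gamma}R^{(0)}_z(h_\gamma f)(0).
\]
By \eqref{EQ2R} the right side equals $h_\gamma(x)R^{(\gamma)}_{z-\lambda_\gamma}f(x)$. To see this, use $\Phi^{-1}+\gamma\Phi^{-1}(\Phi-\gamma)^{-1}=(\Phi-\gamma)^{-1}$ in case (T), and $\gamma\Phi/(\Phi-\gamma)=1/\Theta_\gamma$ in case (R).

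Uniqueness of Laplace transforms and right continuity give $\bfE^x_0[M_tf(X_t)]=Q^{(\gamma)}_tf(x)$. The first claim follows because $M$ is multiplicative. For $\gamma<0$, the identity $\bfE^x_0M_t=1$ reads
\[
\bfE_0^x[e^{\gamma L_t}S(X_t)]=S(x)+|\gamma|^{-1}\bfE_0^x[1-e^{\gamma L_t}].
\]
Letting $\gamma\uparrow0$ gives \eqref{EQ4TA}.
\end{proof}

In case (R) these facts belong to the penalisation theory of \cite{YYY}. In case (T) they show that $\bfP^x_{\gamma,T}$ is proportional to $e^{\gamma L_T}|X_T|^{d-\alpha}\,\bfP^x_0$. So $\gamma$ is an inverse temperature in the literal sense, with Hamiltonian $-L_T$.

\section{Thermodynamic limit}\label{SEC5}

By \eqref{EQ2G} and the Markov property, for $t<T$,
\begin{equation}\label{EQ5D}
\frac{d\bfP^x_{\gamma,T}}{d\bfP^x_\gamma}\Big|_{\cB_t}=\frac{G_{T-t}(X_t)}{G_T(x)}.
\end{equation}

\subsection{Attractive states}
The point of the next lemma is that $G_T$ is smallest at the origin and is nearly constant on the scale $T^{1/\alpha}$, uniformly in $\gamma$.

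\begin{lemma}\label{LM51}
In an attractive state, $G_T(x)\ge g(T)$ for all $x$. If $|x|^\alpha\le T$, then $G_T(x)\le g(T)(1+C|x|^\alpha/T)$, where $C=C(d,\alpha)\ge1$.
\end{lemma}

\begin{proof}
We may assume $\psi(x)<\infty$. We claim that
\begin{equation}\label{EQ5I}
G_T(x)=g(T)+\frac1{\psi(x)}\int_0^\infty e^{-\lambda s}\big(g(T)-g(T-s)\big)\big(p_s(0)-p_s(x)\big)\,ds.
\end{equation}
By \eqref{EQ3CV} and \eqref{EQAP3} the integral is finite and continuous in $T>0$. So it suffices to compare Laplace transforms in $T$ at $\mu=z-\lambda$. The transform of $g$ is $1/(z\Theta(z))$. By \eqref{EQ3AT}, the transform of $\psi(x)$ times the right side is
\[
\frac1{z\Theta(z)}\Big[\psi(x)+\int_0^\infty(e^{-\lambda s}-e^{-zs})(p_s(0)-p_s(x))\,ds\Big]=\frac{\Theta(z)+u_z(x)}{z\Theta(z)}.
\]
By \eqref{EQ3Z} this is the transform of $e^{-\lambda T}Z_T(x)=\psi(x)G_T(x)$. This proves \eqref{EQ5I}, and with it the lower bound and the case $x=0$.

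Suppose that $x\ne0$ and $\lambda|x|^\alpha\le1$. By \eqref{EQAP1} and \eqref{EQAP3},
\[
\int_0^\infty e^{-\lambda s}s\,(p_s(0)-p_s(x))\,ds\lesssim|x|^{2\alpha-d}+|x|^\alpha\int_{|x|^\alpha}^\infty e^{-\lambda s}p_s(x)\,ds\lesssim|x|^\alpha u_\lambda(x).
\]
In the last step we used $u_\lambda(x)\ge e^{-1}\int_0^{|x|^\alpha}p_s(x)\,ds\gtrsim|x|^{\alpha-d}$. The upper bound now follows from \eqref{EQ3CV} and \eqref{EQ5I}.

Suppose that $1<\lambda|x|^\alpha\le\lambda T$. Then $\psi=u_\lambda$, and \eqref{EQ3Z} gives $G_T(x)\le g(T)+e^{-\lambda T}/u_\lambda(x)$. By \eqref{EQ3AT}, $\Theta(z)$ equals $\lambda^{d/\alpha-1}$ times a fixed function of $z/\lambda$. Hence $g(T)\ge g(1/\lambda)\approx\lambda^{1-d/\alpha}$. Since $u_\lambda(x)\approx\lambda^{-2}|x|^{-d-\alpha}$,
\[
\frac{G_T(x)}{g(T)}-1\lesssim e^{-\lambda T}(\lambda|x|^\alpha)^{1+d/\alpha}\lesssim\Big(\frac{|x|^\alpha}T\Big)^{1+d/\alpha}\le\frac{|x|^\alpha}T.\qedhere
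\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM22}(1) and (2)]
In (1) we may assume $|x|^\alpha\le T$. By Lemma~\ref{LM51} and \eqref{EQ3CV}, the density \eqref{EQ5D} is at least
\[
\frac{g(T-t)}{g(T)(1+C|x|^\alpha/T)}\ge\frac{1-t/T}{1+C|x|^\alpha/T}\ge1-\frac{t+C|x|^\alpha}T.
\]

For the lower bound in (2) we may assume $t\le T/2$, because $\|\cdot\|_t$ increases with $t$. Put $\varepsilon:=\rho/(4C)$. On the event $\{|X_t|^\alpha\le\varepsilon t\}$, the density is at most
\[
(1-t/T)^\rho(1+2C\varepsilon t/T)\le1-\frac{\rho t}{2T}.
\]
By scaling and \eqref{EQ3Q}, the $\bfP^0_0$-probability of this event is a positive constant.
\end{proof}

\subsection{Repulsive states}

\begin{proof}[Proof of Theorem~\ref{THM22}(3)]
Here $\gamma$, $x$ and $t$ are fixed, and $h:=h_\gamma$. The function $g$ in \eqref{EQ3ML} is decreasing. Since $\rho<1/2$, the substitution $v\mapsto v/T$ shows that $T^\rho g(T)$ is increasing. Therefore
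\[
1\le\frac{g(T-s)}{g(T)}\le\Big(1-\frac sT\Big)^{-\rho}\le1+\frac sT\Big(1-\frac sT\Big)^{-\rho},\qquad0<s<T.
\]
Comparing Laplace transforms gives $Z_T(0)=g(T)$. So by \eqref{EQ3Z},
\[
Z_T(y)=g(T)+|\gamma|\int_0^T(p_s(0)-p_s(y))\,g(T-s)\,ds.
\]
Put $e_T(y):=\int_T^\infty(p_s(0)-p_s(y))\,ds$. By \eqref{EQAP3}, $e_T(y)\lesssim|y|^\alpha T^{-1/\alpha}$ and
\[
h(y)-|\gamma|e_T(y)\le\frac{Z_T(y)}{g(T)}\le h(y)+C|\gamma||y|^\alpha T^{-1/\alpha}.
\]
The density \eqref{EQ5D} equals $Z_{T-t}(X_t)h(x)/(h(X_t)Z_T(x))$. It is therefore at least
\[
\Big(1-\frac{|\gamma|e_{T-t}(X_t)}{h(X_t)}\Big)\big(1-O(T^{-1/\alpha})\big).
\]
By Proposition~\ref{PR43},
\[
\bfE^x_\gamma\frac{e_{T-t}(X_t)}{h(X_t)}\le P_te_{T-t}(x)=\int_{T-t}^Tp_s(0)\,ds+e_T(x)=O(T^{-1/\alpha}).
\]
This gives the upper bound.

For the lower bound, note that $Z_{T-t}\le1$ and $Z_T(x)\ge g(1)T^{-\rho}$ for $T\ge1$. So if $R=KT^{1/\alpha}$ with a large constant $K$, the density is at most $1/2$ on $A:=\{|X_t|\ge R\}$. We have $\bfP^x(A)\approx R^{-\alpha}$ and
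\[
\bfE^x[L_t;A]=\int_0^tp_s(x)\,\bfP^0(|X_{t-s}|\ge R)\,ds\lesssim R^{-\alpha}.
\]
Jensen's inequality, applied conditionally on $A$, gives $\bfE^x[e^{\gamma L_t};A]\gtrsim R^{-\alpha}$. Hence $\bfP^x_\gamma(A)\gtrsim h(R)R^{-\alpha}\approx T^{-1/\alpha}$.
\end{proof}

\section{Near the critical point}\label{SEC6}

We now state the main theorem.

\begin{theorem}\label{THM61}
Let $t>0$, $x\in\bR^d$ and $r:=|x|\vee t^{1/\alpha}$.
\begin{itemize}
\item[(1)] If $\alpha\ne d$, then for every $\gamma\in\bR$,
\begin{equation}\label{EQ6M}
\|\bfP^x_\gamma-\bfP^x_0\|_t\approx1\wedge\Big[\lambda_\gamma t+(1\wedge|\gamma|r^\kappa)\Big(\frac{t^{1/\alpha}}r\Big)^{\alpha\wedge1}\Big].
\end{equation}
Moreover,
\begin{equation}\label{EQ6A}
\lim_{\gamma\to0}\frac{\|\bfP^x_\gamma-\bfP^x_0\|_t}{|\gamma|}=\frac12\,\bfE^x_0\big|S(X_t)-S(x)-L_t\big|\in(0,\infty).
\end{equation}
\item[(2)] If $\alpha=d=1$, then for every $\gamma>0$ and $x\ne0$,
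\begin{equation}\label{EQ6C}
\|\bfP^x_\gamma-\bfP^x_0\|_t\approx1\wedge\Big[\gamma t+\frac tr\cdot\frac{\log(e+t/|x|+|x|/t)}{\log(e+1/(\gamma|x|))}\Big],
\end{equation}
while $\|\bfP^0_\gamma-\bfP^0_0\|_t=1$.
\end{itemize}
The constants in \eqref{EQ6M} and \eqref{EQ6C} depend only on $d$ and $\alpha$.
\end{theorem}

For a probability measure $\eta$ on $\bR^d$, write $\bfP^\eta_\gamma:=\int\bfP^x_\gamma\,\eta(dx)$.

\begin{corollary}\label{COR62}
\begin{itemize}
\item[(1)] If $\alpha\ne d$, then for all $\gamma\in\bR$ and $t>0$,
\[
\sup_x\|\bfP^x_\gamma-\bfP^x_0\|_t\approx\begin{cases}1\wedge|\gamma|t^\rho,&d\le2,\\1\wedge(|\gamma|t^\rho)^{1/(3-\alpha)},&d=3.\end{cases}
\]
\item[(2)] In all three cases and for every $\eta$, $\bfP^\eta_\gamma\to\bfP^\eta_0$ weakly in the Skorohod topology as $\gamma\to0$. The convergence holds in $\|\cdot\|_t$ for each $t>0$, unless $\alpha=d=1$ and $\eta(\{0\})>0$, in which case it fails for each $t>0$.
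\item[(3)] In case \textup{(T)}, $\|\bfP^x_{\gamma,T}-\bfP^x_0\|_t\to0$ as $\gamma\to0$ and $T\to\infty$, with no relation between $\gamma$ and $T$.
\end{itemize}
\end{corollary}

In \S\ref{SEC61}--\S\ref{SEC63} we assume $\alpha\ne d$ and write $a:=t^{1/\alpha}$, $h:=h_\gamma$ and $\lambda:=\lambda_\gamma$. By Proposition~\ref{PR43},
\begin{equation}\label{EQ6TV}
\|\bfP^x_\gamma-\bfP^x_0\|_t=\bfE^x_0(1-M_t)^+=\bfE^x_0(M_t-1)^+=\tfrac12\bfE^x_0|M_t-1|.
\end{equation}

\subsection{Upper bound}\label{SEC61}
Let $Y:=(S(X_t)-S(x))^+$. For $\gamma<0$ we drop the factor $e^{\gamma L_t}\le1$ and get
\begin{equation}\label{EQ6U1}
(M_t-1)^+\le\frac{|\gamma|Y}{1+|\gamma|S(x)}.
\end{equation}
For $\gamma>0$, Lemma~\ref{LMA1}(3) gives $0\le-(\log h)'\lesssim\gamma S'/(1+\gamma S)$. Since $e^{\gamma L_t}\ge1$,
\begin{equation}\label{EQ6U2}
(1-M_t)^+\le\lambda t+\big(\log h(x)-\log h(X_t)\big)^+\le\lambda t+\frac{C\gamma Y}{1+\gamma S(x)}.
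\end{equation}
The upper bound in \eqref{EQ6M} thus follows from the next lemma.

\begin{lemma}
$\bfE^x_0Y\lesssim r^\kappa(a/r)^{\alpha\wedge1}$.
\end{lemma}

\begin{proof}
If $|x|\le a$, then \eqref{EQ4TA} gives $\bfE_0^xY\le\bfE^x_0S(X_t)\lesssim a^\kappa$. Now let $|x|>a$. In case (R) we have $\kappa<1<\alpha$, so by concavity $\bfE_0^xY\lesssim|x|^{\kappa-1}\bfE^0|X_t|\approx|x|^{\kappa-1}a$.

In case (T) we have $\alpha\ne1$, and \eqref{EQ4H} gives
\[
\begin{aligned}
\bfE^x_0[Y;\sigma_0>t]&=S(x)\,\bfE^x\Big(1-\frac{S(x)}{S(X_t)}\Big)^+\\
&\lesssim|x|^\kappa\,\bfE^0\Big[1\wedge\frac{|X_t|}{|x|}\Big]\lesssim|x|^\kappa\Big(\frac a{|x|}\Big)^{\alpha\wedge1}.
\end{aligned}
\]
By Lemma~\ref{LM41}, $\bfP^x_0(\sigma_0\le t)=S(x)\int_0^tp_s(x)\,ds\lesssim(a/|x|)^{2\alpha}$. The strong Markov property at $\sigma_0$ and \eqref{EQ4TA} then give $\bfE^x_0[Y;\sigma_0\le t]\lesssim(a/|x|)^{2\alpha}a^\kappa$, which is within the required bound.
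\end{proof}

\subsection{Lower bound}\label{SEC62}
Put $\theta(s):=1\wedge|\gamma|s^\kappa$.

\subsubsection{Step 1}
Suppose that $|x|\ge a$. On the event $\{\sigma_0>t,\ |X_t|\ge|x|\}$ we have $L_t=0$. Moreover $-\lambda t$ and $\log(h(X_t)/h(x))$ do not have opposite signs there. As $\theta$ is non-decreasing, Lemma~\ref{LMA1}(3) shows that on this event
\begin{equation}\label{EQ6LB}
|M_t-1|\gtrsim1\wedge|\log M_t|\gtrsim1\wedge\Big[\lambda t+\theta(|x|)\log\frac{|X_t|}{|x|}\Big].
\end{equation}

The event $A_1:=\{\sigma_0>t,\ |X_t|\ge|x|+a\}$ satisfies $\bfP^x_0(A_1)\gtrsim1$. In case (T) this follows from \eqref{EQ4H}: the ball with centre $x+2ax/|x|$ and radius $a$ lies in $\{|x|+a\le|y|\le4|x|\}$, and it contains $X_t$ with a fixed positive $\bfP^x$-probability. In case (R), symmetry and scaling give
\[
\bfP^x(A_1)\ge\bfP^0\Big(\inf_{s\le1}X_s>-1,\ X_1\ge1\Big)>0.
\]
On $A_1$ we have $\log(|X_t|/|x|)\ge a/(2|x|)$. By \eqref{EQ6TV} and \eqref{EQ6LB},
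\[
\|\bfP^x_\gamma-\bfP^x_0\|_t\gtrsim1\wedge\big[\lambda t+\theta(|x|)\,a/|x|\big].
\]
This is the required bound if $\alpha>1$.

If $\alpha<1$, we are in case (T). By \eqref{EQ4H}, the event $A_2:=\{\sigma_0>t,\ |X_t|\ge2|x|\}$ satisfies
\[
\bfP^x_0(A_2)\gtrsim\bfP^x(2|x|\le|X_t|\le3|x|)\gtrsim(a/|x|)^\alpha.
\]
So \eqref{EQ6LB} also gives the lower bound $\theta(|x|)(a/|x|)^\alpha$. This settles the case $|x|\ge a$.

\subsubsection{Step 2}
Suppose that $|x|<a$. Let $K:=\{a\le|y|\le2a\}$. There is $c_0=c_0(d,\alpha)>0$ such that $\bfP^x_0(X_{t/2}\in K)\ge c_0$. Indeed, by scaling we may take $t=1$. For a continuous function $0\le f\le1_K$ that is not identically zero, $Q^{(0)}_{1/2}f$ is continuous and positive, and so it is bounded below on $B(1)$.

Write $\delta(y,s):=\|\bfP^y_\gamma-\bfP^y_0\|_s$ and $\delta:=\delta(x,t)$. By \eqref{EQ6TV} and the Markov property,
\[
4\delta\ge\bfE^x_0|M_t-M_{t/2}|=2\,\bfE^x_\gamma\,\delta(X_{t/2},t/2)\ge2(c_0-\delta)\inf_{y\in K}\delta(y,t/2).
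\]
Thus either $\delta\ge c_0/2$, or $\delta\ge(c_0/4)\inf_{y\in K}\delta(y,t/2)$. By Step 1 the infimum is $\gtrsim1\wedge[\lambda t+\theta(a)]$. This completes the proof of \eqref{EQ6M}.

\subsection{First-order asymptotics}\label{SEC63}
For fixed $y$, as $\lambda\downarrow0$,
\begin{equation}\label{EQ6W}
w_\lambda(y)=1-\Phi(\lambda)S(y)+o(\Phi(\lambda)).
\end{equation}
In case (R) this follows from $1-w_\lambda(y)=\Phi(\lambda)\int_0^\infty e^{-\lambda s}(p_s(0)-p_s(y))\,ds$. In case (T) it follows from
\[
1-w_\lambda(y)=S(y)\Big[\Phi(\lambda)-\int_0^\infty(1-e^{-\lambda s})(p_s(0)-p_s(y))\,ds\Big],
\]
where the integral is $O(\lambda)$ by \eqref{EQAP3}.

Put $N:=S(X_t)-S(x)-L_t$. Since $\lambda_\gamma=o(|\gamma|)$, \eqref{EQ6W} shows that $(1-M_t)/\gamma\to N$ as $\gamma\downarrow0$. Directly from the definition, $(M_t-1)/|\gamma|\to N$ as $\gamma\uparrow0$. By \eqref{EQ6U1} and \eqref{EQ6U2}, dominated convergence applies to the positive parts. So both one-sided limits in \eqref{EQ6A} equal $\bfE^x_0N^+$. This is $\frac12\bfE^x_0|N|$ by \eqref{EQ4TA}, and it is positive by \eqref{EQ6M}. Theorem~\ref{THM61}(1) is proved.

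\subsection{The Cauchy case}
Let $\alpha=d=1$, so that $\bfP^x_0=\bfP^x$. By Lemma~\ref{LM41}, $\sigma_0=0$ almost surely under $\bfP^0_\gamma$, whereas $\sigma_0=\infty$ almost surely under $\bfP^0$. This proves the claim for $x=0$.

For $x\ne0$, \eqref{EQ4H} identifies the absolutely continuous part of $\bfP^x_\gamma$ with respect to $\bfP^x$. Hence
\[
\|\bfP^x_\gamma-\bfP^x\|_t=\bfE^x\Big(1-e^{-\gamma t}\frac{u_\gamma(X_t)}{u_\gamma(x)}\Big)^+.
\]
Put $I:=\bfE^x(1-u_\gamma(X_t)/u_\gamma(x))^+$. Since $\bfP^x(|X_t|\ge|x|)\ge1/2$, the distance lies between $I\vee\frac12(1-e^{-\gamma t})$ and $I+\gamma t$. So it suffices to estimate $I$ when $\gamma t\le1$.

For $s\ge|x|$ we have $\bfP^x(|X_t|>s)\approx t/(t+s-|x|)$. By Lemma~\ref{LMA1},
\[
\begin{aligned}
I&=\int_{|x|}^\infty\frac{-u_\gamma'(s)}{u_\gamma(x)}\,\bfP^x(|X_t|>s)\,ds\\
&\approx\frac1{\log(e+1/(\gamma|x|))}\int_{|x|}^\infty\Big(\frac{1+\gamma|x|}{1+\gamma s}\Big)^2\frac{t\,ds}{s(t+s-|x|)}.
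\end{aligned}
\]
The range $s>2r$ contributes $O(t/r)$ to the last integral. On $[|x|,2r]$ the squared factor is comparable to $1$. This range therefore contributes an amount comparable to $\log(2t/|x|)$ if $|x|\le t$, and to $(t/|x|)\log(1+|x|/t)$ if $|x|>t$. This proves \eqref{EQ6C}. \qed

\subsection{Proof of Corollary~\ref{COR62}}
For (1), put $\varepsilon:=|\gamma|t^\rho$. The case $\varepsilon\ge1$ follows from \eqref{EQ6M} at $x=0$. If $\varepsilon<1$, then $\lambda_\gamma t\lesssim\varepsilon^{1/\rho}\le\varepsilon$. It remains to maximize $(1\wedge\varepsilon R^\kappa)R^{-(\alpha\wedge1)}$ over $R=r/t^{1/\alpha}\ge1$. For $d\le2$ we have $\kappa<\alpha\wedge1$, and the maximum is $\varepsilon$. For $d=3$ we have $\kappa>1=\alpha\wedge1$, and the maximum is $\varepsilon^{1/\kappa}$.

Part (3) follows from (1) and Theorem~\ref{THM22}. The assertions of (2) about $\|\cdot\|_t$ follow from Theorem~\ref{THM61} and dominated convergence. For the exceptional case, consider the event $\{X_0=0,\sigma_0=0\}$. Convergence in $\|\cdot\|_t$ for all $t$ implies weak convergence.

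It remains to prove weak convergence in case (C) when $\eta$ may charge the origin. Fix $f\in C_c(\bR)$ and $\mu>0$. Put $z=\mu+\gamma$ and $\Theta:=\Theta_\gamma(z)$, which tends to $\infty$ as $\gamma\downarrow0$. By \eqref{EQ3AT}, $u_\gamma=u_z+\Theta-\varepsilon_\gamma$, where
\[
0\le\varepsilon_\gamma\le\int_0^\infty(1\wedge\mu s)(p_s(0)-p_s)\,ds,
\]
and the right side is locally bounded. Hence $u_\gamma f/\Theta\to f$ in $L^2(\bR)$, and $F_\gamma:=U_z(u_\gamma f)/\Theta\to U_\mu f$ uniformly. By \eqref{EQ2R},
\[
R^{(\gamma)}_\mu f=\frac{\Theta F_\gamma+u_zF_\gamma(0)}{\Theta+u_z-\varepsilon_\gamma}.
\]
The weight $u_z/(\Theta+u_z)$ is at most $1$ and tends to $0$ uniformly away from the origin, and $U_\mu f$ is continuous. So $R^{(\gamma)}_\mu f\to U_\mu f$ locally uniformly.

For large $|x|$ and small $\gamma$, Lemma~\ref{LMA1} gives
\[
|R^{(\gamma)}_\mu f(x)|\lesssim\frac{\Theta}{|x|^2u_\gamma(x)}\lesssim|x|^{-2}+\gamma\Theta,
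\]
with constants depending on $f$ and $\mu$. The last step is checked separately for $|x|\le\gamma^{-1/2}$ and $|x|>\gamma^{-1/2}$. Since $\gamma\Theta\to0$, the resolvents converge strongly on $C(E)$. By the Trotter--Kato theorem, so do the Feller semigroups. By \cite[Theorem 4.2.5]{EK}, the laws converge weakly on $D([0,\infty),E)$ for every initial distribution. All of them are carried by $\Omega$, so they converge weakly on $\Omega$. \qed

\appendix
\section{Estimates for the isotropic stable process}

The density $p_t$ is smooth and radial, and $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$. By \cite{BG60},
\begin{equation}\label{EQAP1}
p_t(x)\approx t^{-d/\alpha}\wedge t|x|^{-d-\alpha},\qquad\frac{p_t(x)}{t\nu(x)}\to1\ \text{ as }\frac t{|x|^\alpha}\to0.
\end{equation}
By \cite[Lemma 5]{BJ}, $-\partial_sp_t(s)$ equals $2\pi s$ times the stable density in dimension $d+2$. Hence
\begin{equation}\label{EQAP2}
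-\partial_sp_t(s)\approx s\,\big(t^{-(d+2)/\alpha}\wedge ts^{-d-2-\alpha}\big),
\end{equation}
and in particular
\begin{equation}\label{EQAP3}
0\le p_t(0)-p_t(x)\lesssim t^{-d/\alpha}\big(1\wedge|x|^\alpha/t\big).
\end{equation}

\begin{lemma}\label{LMA1}
\begin{itemize}
\item[(1)] We have $u_z(x)=z^{d/\alpha-1}u_1(z^{1/\alpha}x)$ and $u_z\lesssim z^{-2}\nu$. Moreover $z^2u_z(x)/\nu(x)\to1$ as $z|x|^\alpha\to\infty$.
\item[(2)] For $|x|\ge1$, $u_1(x)\approx|x|^{-d-\alpha}$. For $|x|\le1$, $u_1(x)$ is comparable to $|x|^{\alpha-d}$, $\log(e/|x|)$ and $1$ in the cases \textup{(T)}, \textup{(C)} and \textup{(R)} respectively.
\item[(3)] If $\alpha\ne d$, then $h_\gamma$ is radially decreasing for $\gamma>0$ and radially increasing for $\gamma<0$, and
\[
s\,|(\log h_\gamma)'(s)|\approx1\wedge|\gamma|s^\kappa.
\]
In case \textup{(C)}, $-su_\gamma'(s)\approx(1+\gamma s)^{-2}$.
\end{itemize}
\end{lemma}

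\begin{proof}
Parts (1) and (2) follow by integrating \eqref{EQAP1} against $e^{-zt}$. Part (3) is explicit for $\gamma<0$. For $\gamma>0$, scaling reduces it to $\lambda_\gamma=1$.

If $d=1\le\alpha$, integrating \eqref{EQAP2} gives $-su_1'(s)\approx s^{\alpha-1}\wedge s^{-1-\alpha}$. Together with (2), this proves the claims in the cases (C) and (R).

In case (T), let $v$ be a unit vector. Scaling gives
\[
w_1(s)=u_0(v)^{-1}\int_0^\infty e^{-s^\alpha t}p_t(v)\,dt,\qquad p_t(v)\approx t\wedge t^{-1-\rho}.
\]
Hence $w_1(s)\approx1\wedge s^{-2\alpha}$ and $-sw_1'(s)\approx s^\kappa\wedge s^{-2\alpha}$.
\end{proof}

\begin{lemma}\label{LMA2}
Fix a state, and let $\psi=\psi_\gamma$. Then $\nu(x)/\psi(x)\to\lambda_\gamma^2$ as $|x|\to\infty$. For $x\ne0$ and $0<\delta\le1$,
\begin{gather}
\delta^{-d}\int_{|y-x|<\delta}\psi(y)^2\,dy\lesssim\psi(x)^2,\label{EQAW1}\\
\int(1\wedge|x-y|^2)\,\nu(x-y)\psi(y)\,dy\lesssim\psi(x).\label{EQAW2}
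\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{LMA1}, on $B(3)$ the function $\psi$ is comparable to $|x|^{\alpha-d}$, $\log(4/|x|)$ or $1$, according as we are in case (T), (C) or (R). On $\{|x|\ge1\}$ it is comparable to $|x|^q$ with $q\in\{-d-\alpha,\alpha-d,0\}$. The value $q=-d-\alpha$ occurs exactly when $\lambda_\gamma>0$. Together with Lemma~\ref{LMA1}(1), this gives the limit.

If $\delta\le|x|/2$, then $\psi\approx\psi(x)$ on the ball in \eqref{EQAW1}. Otherwise this ball lies in $B(3\delta)$. Since $2(d-\alpha)<d$, the mean of $\psi^2$ over $B(3\delta)$ is $\lesssim\psi(3\delta)^2\lesssim\psi(x)^2$. This proves \eqref{EQAW1}.

In \eqref{EQAW2}, the part $|y-x|<1$ is handled by \eqref{EQAW1}, the Cauchy--Schwarz inequality and a dyadic decomposition. The remaining part is bounded for $|x|\le2$, because $q<\alpha$. For $|x|>2$, the regions $|y|\le|x|/2$, $|x|/2<|y|<2|x|$ and $|y|\ge2|x|$ contribute at most constant multiples of $|x|^{-d-\alpha}(1+|x|^{d+q})$, $|x|^q$ and $|x|^{q-\alpha}$ respectively. Each of these is $\lesssim\psi(x)$.
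\end{proof}

\end{document}
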